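\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dom}{\mathcal D}
\newcommand{\fil}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tW}{\widetilde W}

\title{The optimal probability of failure in the null-controllability\\ of stochastic nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

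\begin{abstract}
We study semilinear parabolic equations with a multiplicative Brownian noise and one control, localized in the drift. Hern\'andez-Santamar\'ia, Le Balc'h and Peralta showed that data of size $\delta$ can be steered to zero outside an event of probability $O(\delta^2)$, and asked whether this event can be removed. We show that it cannot, and we determine its size. In every dimension and for general nonlinearities, the probability of failure is at most $\exp(-c|\log\delta|^3)$. The same bound holds for the Navier--Stokes equations. When the noise is linear, the probability of failure is at least $\exp(-C|\log\delta|^3)$, for every time horizon, for the Allen--Cahn equation, the Burgers equation and all subcritical power nonlinearities in dimension at most three. The upper bound comes from a time iteration. The lower bound rests on interior estimates that do not depend on the control. For the focusing equation such estimates are false without noise, and we derive them from the instability of steady states.
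\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout the paper, $\dom\subset\R^n$ is a smooth bounded domain with boundary $\Gamma$, the control region $\dom_0\subset\dom$ is open and nonempty, and $T>0$. The probability space $(\Omega,\fil,\PP)$ carries a real Brownian motion $W$, and $\{\fil_t\}$ is its augmented natural filtration. In particular, $\fil_0$-measurable data are deterministic. Given $a,b\in\R$, we study
\begin{equation}\label{eq:main}
\begin{cases}
\dd y=(\Delta y+by+f(y,\nabla y)+\chi_{\dom_0}h)\dd t+(ay+g(y))\dd W(t)&\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\Gamma,\\
y(0,\cdot)=y_0&\text{in }\dom .
\end{cases}
\end{equation}

\begin{ass}\label{ass}
Two exponents $p,r>1$ are given, and the state space $X$ and the functions $f,g$ are as in one of the following settings.
\begin{itemize}
\item[(H)] $n\le3$, $X=H^1_0(\dom)$, $f(s,u)=\alpha s^p+\beta s^qu$ with $q\ge1$, and $g(s)=\gamma s^r$. We require $\beta=\gamma=0$ if $n\ge2$, and $p<5$ if $n=3$. Each power $s^k$ may be read as $|s|^k$ or as $|s|^{k-1}s$.
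\item[(C)] $n$ is arbitrary and $X=\{y\in C^1(\overline\dom):y=0\text{ on }\Gamma\}$. The function $f$ is locally Lipschitz, $g'$ is locally H\"older continuous, and $g(0)=0$. Near the origin, $f(s,u)=O((|s|+|u|)^p)$ and $g'(s)=O(|s|^{r-1})$.
\end{itemize}
\end{ass}

Setting (H) contains the equations of \cite{HSLBP20}, where $b=0$, and $p\le3$ if $n=3$.

Solutions may blow up, so we let them be stopped. A \emph{controlled trajectory} consists of a progressively measurable control $h$ with paths in $L^2(0,T;L^2(\dom_0))$, a stopping time $\zeta\le T$, and an adapted process $y$, with continuous paths in $X$, which is a weak solution of \eqref{eq:main} on $[0,\zeta]$. It succeeds on the event
\[
\Omega_0=\{\zeta=T,\ y(T)=0\}.
\]
The optimal probability of failure for data of size $\delta$ is
\[
\pi_T(\delta)=\sup_{\|y_0\|_X\le\delta}\ \inf\ \PP(\Omega_0^c),
\]
where the infimum runs over all controlled trajectories issued from $y_0$. In this notation, the statistical local null-controllability theorem of \cite{HSLBP20} and its proof give $\pi_T(\delta)\le C\delta^2$. Our first result is the following.

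\begin{theo}\label{th:upper}
Under Assumption \ref{ass}, there are $c,C,\delta_0>0$ with the following property. If $\|y_0\|_X\le\delta\le\delta_0$, there is a controlled trajectory such that $\|h\|_{L^2((0,T)\times\dom_0)}\le\sqrt\delta$ a.s. and
\[
\PP\big(\zeta=T\text{ and }y(t)=0\text{ for }C/|\log\delta|\le t\le T\big)\ge1-\exp(-c|\log\delta|^3).
\]
If $a=0$, then $\pi_T(\delta)\le\exp(-c\,\delta^{-2(r-1)})$. If $a=0$ and $g=0$, then $\pi_T(\delta)=0$.
\end{theo}

The next two theorems show that both rates are optimal.

\begin{theo}\label{th:lower}
Under Assumption \ref{ass}, suppose that $a\ne0$, $g=0$ and $\dom\setminus\overline{\dom_0}\neq\emptyset$, and that one of the following holds:
\begin{itemize}
\item[(i)] $f=\alpha|s|^p$ with $\alpha\ne0$;
\item[(ii)] $f=\alpha|s|^{p-1}s$ with $\alpha<0$;
\item[(iii)] $f=\alpha|s|^{p-1}s$ with $\alpha>0$, $n\le3$, and $p<5$ if $n=3$;
\item[(iv)] $n=1$, $f=\beta su$ with $\beta\ne0$, and some endpoint of $\dom$ is not in $\overline{\dom_0}$.
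\end{itemize}
Then, for every $T>0$, there are $c,C,\delta_0>0$ such that
\[
\exp(-C|\log\delta|^3)\le\pi_T(\delta)\le\exp(-c|\log\delta|^3)\qquad\text{for }0<\delta\le\delta_0 .
\]
\end{theo}

\begin{theo}\label{th:noise}
Under Assumption \ref{ass}, suppose that $a=0$, $f=0$, $g=\gamma|s|^r$ with $\gamma\neq0$, and $\dom\setminus\overline{\dom_0}\ne\emptyset$. Then, for every $T>0$, there are $c,C,\delta_0>0$ such that
\[
\exp(-C\delta^{-2(r-1)})\le\pi_T(\delta)\le\exp(-c\,\delta^{-2(r-1)})\qquad\text{for }0<\delta\le\delta_0 .
\]
\end{theo}

Our last result concerns, for $n\in\{2,3\}$, the Navier--Stokes system
\begin{equation}\label{eq:NS}
\dd y=(\Delta y-y\cdot\nabla y-\nabla\mathsf p+\chi_{\dom_0}h)\dd t+ay\dd W(t),\qquad\operatorname{div}y=0,\qquad y|_\Gamma=0 .
\end{equation}

\begin{theo}\label{th:NS}
The first assertion of Theorem \ref{th:upper} holds for \eqref{eq:NS}, with $X=\{y\in H^1_0(\dom)^n:\operatorname{div}y=0\}$.
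\end{theo}

A few comments on these statements are in order.
\begin{itemize}
\item It is asked in \cite[Section 1.1]{HSLBP20} whether all small data can be driven to zero almost surely. Theorem \ref{th:lower} answers in the negative, however large $T$ is. For $n=2,3$ it settles the question for the whole class of that paper: if $\dom_0$ is not dense, almost sure local null-controllability holds if and only if $a=0$ or $\alpha=0$. (The linear case $\alpha=0$ is in \cite{Lu11}.) As in the theorems of \cite{HSLBP20}, solutions are understood to have paths in $H^1_0(\dom)$.
\item Theorem \ref{th:NS} gives a positive answer to the other question raised there, on the statistical null-controllability of \eqref{eq:NS}.
\item At the confidence level $1-\varepsilon$, the radius of the ball of controllable data was known to be at least $c\sqrt\varepsilon$. It is in fact at least $\exp(-C|\log\varepsilon|^{1/3})$. Under the hypotheses of Theorem \ref{th:lower}, only the constant $C$ can be improved.
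\item Case (ii) with $b=1$, $p=3$ is the Allen--Cahn equation, and case (iv) is the Burgers equation. The lower bounds put no restriction on the size or on the moments of the control.
\item For $n=1$, the lower bounds do not cover every combination of the terms allowed in (H). See Section \ref{sec:remarks}.
\end{itemize}

\subsection{Bibliographical comments}

Null-controllability of the heat equation goes back to \cite{LR95,FI96}. For linear stochastic equations, Tang and Zhang \cite{TZ09} used a second control in the diffusion, and L\"u \cite{Lu11} dispensed with it when the noise coefficient does not depend on $x$. The problem with one control has recently been solved for diagonal noises \cite{HSLBP26} and, on the torus, for analytic multipliers \cite{LW26} and a class of globally Lipschitz noises \cite{HSP26}. On the other hand, Huang and Liu \cite{HL26} found a linear equation, with a smooth $x$-dependent noise coefficient, which is not null-controllable. The obstruction in Theorem \ref{th:lower} is of another kind, since there the linearized equation is null-controllable.

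Globally Lipschitz nonlinearities are treated in \cite{HSLBP23}, with two controls. For superlinear equations with one control, the closest results that we know of are \cite{HSLBP20} and its adaptation to coupled systems \cite{HSP20}. We know of no earlier lower bound on the probability of failure.

Several of our tools are borrowed. The time iteration of Section \ref{sec:upper} is a stochastic version of a deterministic scheme, related to the source term method \cite{LTT13}, for which we refer to Marbach \cite{Mar26}. The exponential change of unknown is that of Doss and Sussmann. It was used in \cite{DLM10} to estimate blow-up probabilities for uncontrolled equations. That absorption can shield a region from the control is known from \cite{FCZ00,AT02,FCG07}, and the time scale $1/|\log\delta|$ appears in \cite{AT02,FCG07}. Section \ref{sec:focusing} uses the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS07}, test functions of the type used by Farina \cite{Far07}, and the logarithmic convexity method of Agmon and Nirenberg \cite{AN67}.

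\subsection{Strategy of proof}

Write $L=|\log\delta|$.
\begin{itemize}
\item A null control in time $\tau$ costs $e^{K/\tau}$, so data of size $e^{-L}$ can be treated in a time of order $1/L$. The procedure breaks down only if $W$ moves by an amount of order $L$ in that time. This has probability $e^{-cL^3}$.
\item Conversely, a drift of order $L^2$ given to $W$ during a time of order $1/L$ costs $e^{-CL^3}$ in probability, and it amplifies the datum to order one. If the solution obeys an interior bound that does not depend on $h$, the control has no time to interfere. In cases (i), (ii) and (iv), barriers provide such a bound. A further drift, independent of $L$, then keeps the solution away from zero.
\item In case (iii) there is no barrier, because the deterministic equation has oscillating steady states of arbitrarily large amplitude. We show that an adapted solution cannot stay close to such a state. Large solutions must therefore dissipate much energy, and this yields an interior bound with overwhelming probability.
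\end{itemize}
The letters $c,C$ denote positive constants which may change at each occurrence and never depend on $\delta$, $L$ or the control.

\section{Null-controllability with overwhelming probability}\label{sec:upper}

\subsection{Estimates for the linear equation}

Let $\cA=\Delta+b$ with Dirichlet conditions, $F(y)=f(y,\nabla y)$ and $G(y)=g(y)$. We shall only use the following two properties.
\begin{itemize}
\item[(P1)] There are $p_0\in(1,\min(2,r)]$ and Banach spaces $Y_1,Y_2$ such that $F:X\to Y_1$ and $G:X\to Y_2$ are Lipschitz on bounded sets, with $\|F(y)\|_{Y_1}\le C\|y\|_X^{p_0}$ and $\|G(y)\|_{Y_2}\le C\|y\|_X^r$ for $\|y\|_X\le1$. The space $Y_2$ is isomorphic to an $L^m$ space with $2\le m<\infty$. For some $\theta_1<1$, $\theta_2<1/2$ and all $t\in(0,1]$,
\[
\|e^{t\cA}\|_{Y_1\to X}\le Ct^{-\theta_1},\qquad\|e^{t\cA}\|_{Y_2\to X}\le Ct^{-\theta_2},\qquad\|e^{t\cA}\|_{Y_2\to Y_2}\le C .
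\]
When $g=0$, the space $Y_2$ is not needed.
\item[(P2)] There is $K>0$ such that, for $\tau\in(0,1]$ and $v_0\in X$, the problem $v'=\cA v+\chi_{\dom_0}k$, $v(0)=v_0$, $v(\tau)=0$ has a solution $(v,k)$, depending continuously on $v_0$, with
\[
\|v\|_{C([0,\tau];X)}+\|k\|_{L^2((0,\tau)\times\dom_0)}\le e^{K/\tau}\|v_0\|_X .
\]
\end{itemize}

\begin{lem}\label{lem:P}
Assumption \ref{ass} implies (P1) and (P2).
\end{lem}

\begin{proof}
In setting (H), take $Y_1=L^2$ if $n\le2$ and $Y_1=L^{\min(2,6/p)}$ if $n=3$. In setting (C), take $Y_1=L^m$ with $m>n$. The assertions on $F$ follow from the Sobolev embeddings and the smoothing estimates for the heat semigroup.

If $g\ne0$, then $X\subset C^{1/2}(\overline\dom)$. Write $g(y_1)-g(y_2)=(y_1-y_2)\int_0^1g'(y_2+s(y_1-y_2))\dd s$. This shows that, for some $\theta\in(0,1/2]$, the map $G$ is Lipschitz on bounded sets into the $\theta$-H\"older functions vanishing on $\Gamma$, with a norm $O(\|y\|_X^r)$ near $0$. These functions embed in the domain $Y_2$ of $(-\Delta)^{\theta/4}$ in $L^m$. For $m$ large we can take $\theta_2=\frac12+\frac n{2m}-\frac\theta4<\frac12$.

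By \cite[Theorem 3.1]{FCZ00}, for $\tau\le1$ there is a null control with $\|k\|_{L^\infty}\le e^{C/\tau}\|v_0\|_{L^2}$. Duhamel's formula then bounds $v$ in $C([0,\tau];X)$. Finally, the map $(v,k)\mapsto v(0)$ is linear and onto from the Banach space of null-controlled pairs. The Bartle--Graves theorem gives a continuous right inverse, at the price of a factor $2$ in the estimate.
\end{proof}

\begin{lem}\label{lem:conv}
If $\Phi$ is progressively measurable and $\|\Phi\|_{Y_2}\le1$, then $Z(t)=\int_0^te^{(t-s)\cA}\Phi(s)\dd W(s)$ has continuous paths in $X$, and $\PP(\sup_{[0,1]}\|Z\|_X\ge x)\le Ce^{-cx^2}$ for all $x>0$.
\end{lem}

\begin{proof}
Fix $\theta\in(\theta_2,1/2)$. The factorization formula \cite{DPZ14} reads
\[
Z(t)=c_\theta\int_0^t(t-s)^{\theta-1}e^{(t-s)\cA}Z_\theta(s)\dd s,\qquad Z_\theta(s)=\int_0^s(s-s')^{-\theta}e^{(s-s')\cA}\Phi(s')\dd W(s').
\]
The Burkholder--Davis--Gundy inequality for moments of order $j\ge2$ holds in $L^m$ with a constant $O(\sqrt j)$, see \cite{Sei10}. Hence $\|Z_\theta(s)\|_{L^j(\Omega;Y_2)}\le C\sqrt j$. Since $\theta>\theta_2$, H\"older's inequality gives the continuity of $Z$ and $\|\sup\|Z\|_X\|_{L^j(\Omega)}\le C\sqrt j$ for all large $j$. The Gaussian tail follows.
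\end{proof}

\subsection{The time iteration}

\begin{prop}\label{prop:step}
There is $C_0>0$ with the following property. Let $\tau\in(0,1]$, $0<\eta\le\delta$, $\Lambda\ge1$ and $\rho=2e^{K/\tau}\delta$ satisfy
\begin{equation}\label{eq:stepcond}
\Lambda\rho\le1,\qquad C_0\Lambda^{p_0-1}\rho^{p_0}\le\eta .
\end{equation}
Let $y(t_0)$ be $\fil_{t_0}$-measurable with $\|y(t_0)\|_X\le\delta$. Then there is a controlled trajectory on $[t_0,t_0+\tau]$ with $\sup\|y\|_X\le\Lambda\rho$ and $\|h\|_{L^2}\le\Lambda\rho$. It reaches the time $t_0+\tau$, with $\|y(t_0+\tau)\|_X\le\Lambda\eta$, outside an event of probability at most
\begin{equation}\label{eq:stepprob}
\exp\Big(-\frac{\log^2\Lambda}{2a^2\tau}\Big)+C\exp\Big(-\frac{c\,\eta^2}{\Lambda^{2r-2}\rho^{2r}}\Big).
\end{equation}
The first term is absent if $a=0$, and the second one is absent if $g=0$.
\end{prop}

\begin{proof}
We may assume $t_0=0$. Let $(v,k)$ be given by (P2) for the datum $y(0)$. Set $\cE(t)=\exp(aW(t)-a^2t/2)$ and $h=\cE k$, which is adapted. By It\^o's formula, $y=\cE(v+w)$ solves \eqref{eq:main} if
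\[
\dd w=\big(\cA w+\cE^{-1}(F(y)-aG(y))\big)\dd t+\cE^{-1}G(y)\dd W,\qquad w(0)=0 .
\]
By (P1) and the usual contraction argument, this equation can be solved up to the time $\zeta=\tau\wedge\inf\{t:\cE(t)>\Lambda\text{ or }\|w(t)\|_X\ge\eta\}$. We switch the control off at $\zeta$.

On $[0,\zeta]$ we have $\|v+w\|_X\le\rho$ and $\|y\|_X\le\Lambda\rho\le1$. Therefore
\[
\|\cE^{-1}F(y)\|_{Y_1}\le C\Lambda^{p_0-1}\rho^{p_0},\qquad\|\cE^{-1}G(y)\|_{Y_2}\le C\Lambda^{r-1}\rho^r\le C\Lambda^{p_0-1}\rho^{p_0}.
\]
If $C_0$ is large, the drift terms contribute at most $\eta/2$ to $\|w\|_X$. So $\zeta=\tau$, unless $\sup_{[0,\tau]}aW>\log\Lambda$ or the stochastic convolution reaches $\eta/2$. The exponential martingale inequality and Lemma \ref{lem:conv} give \eqref{eq:stepprob}. If $\zeta=\tau$, then $y(\tau)=\cE(\tau)w(\tau)$ has norm at most $\Lambda\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
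\textbf{Step 1: The general case.} Let $\kappa=(p_0-1)/(2p_0+3)\le1/7$, so that $p_0(1-2\kappa)=1+3\kappa$. Let $L_j=(1+\kappa)^j|\log\delta|$. We apply Proposition \ref{prop:step} on consecutive intervals, for $j=0,1,\dots$, with
\[
\delta_j=e^{-L_j},\qquad\tau_j=\frac K{\kappa L_j},\qquad\Lambda_j=e^{\kappa L_j},\qquad\eta_j=e^{-(1+2\kappa)L_j},
\]
and we stop at the first step that fails. We have $\Lambda_j\eta_j=\delta_{j+1}$, $\Lambda_j\rho_j=2e^{-(1-2\kappa)L_j}$ and
\[
\Lambda_j^{r-1}\rho_j^r\le\Lambda_j^{p_0-1}\rho_j^{p_0}\le4e^{-\kappa L_j}\eta_j .
\]
Thus \eqref{eq:stepcond} holds for small $\delta$, and step $j$ fails with probability at most $e^{-cL_j^3}+C\exp(-ce^{2\kappa L_j})$. The sum of these numbers is at most $\exp(-c|\log\delta|^3)$. Moreover $t_\infty=\sum\tau_j\le C/|\log\delta|$ and $\sum\Lambda_j\rho_j\le\sqrt\delta$. If no step fails, then $y(t)\to0$ in $X$ as $t\to t_\infty$, and we extend $y$ and $h$ by zero.

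\textbf{Step 2: The case $a=0$.} Fix $\theta\in(1,p_0)$ and take $\Lambda_j=1$ and $\tau_j=\tau_0\theta^{-j}$, with $\sum\tau_j\le\min(T,1)$. Let $\delta_j=\delta e^{-M(\theta^j-1)}$ and $\eta_j=\delta_{j+1}$. For $i\in\{p_0,r\}$ and $M$ large,
\[
\eta_j\rho_j^{-i}=2^{-i}e^{-M(i-1)}\delta^{1-i}\exp\big(\theta^j(M(i-\theta)-iK/\tau_0)\big)\ge c\,\delta^{1-i}e^{\theta^j},
\]
and $\rho_j\le C\delta e^{-\theta^j}$. So \eqref{eq:stepcond} holds for small $\delta$, and the probabilities \eqref{eq:stepprob} add up to at most $\exp(-c\,\delta^{-2(r-1)})$. They vanish if $g=0$.
\end{proof}

\subsection{The Navier--Stokes equations}

\begin{proof}[Proof of Theorem \ref{th:NS}]
Let $-\cA$ be the Stokes operator and $\Pi$ the Leray projector. It is enough to check (P1) and (P2) for $F(y)=-\Pi(y\cdot\nabla y)$ and $G=0$, the control term being $\Pi(\chi_{\dom_0}h)$.

We have $\|y_1\cdot\nabla y_2\|_{L^{3/2}}\le C\|y_1\|_X\|y_2\|_X$. For a solenoidal $v\in L^2$, the inequality $\|\cdot\|_{L^3}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ gives $\|(-\cA)^{1/2}e^{t\cA}v\|_{L^3}\le Ct^{-3/4}\|v\|_{L^2}$. By duality, (P1) holds with $Y_1=\Pi L^{3/2}$, $p_0=2$ and $\theta_1=3/4$.

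By \cite{CSL16}, the Stokes system is null-controllable in time $\tau$ by $L^2$ controls of norm at most $Ce^{C/\tau}\|v_0\|_{L^2}$. The control of minimal norm is linear in $v_0$, and the energy estimate in $X$ gives (P2).
\end{proof}

\section{The lower bound in the presence of absorption}\label{sec:absorb}

\subsection{A change of probability and an amplification lemma}\label{sec:setup}

The following reductions are common to the four cases of Theorem \ref{th:lower}. We write $B_\rho$ for the ball of radius $\rho$ centered at $0$.

In cases (i)--(iii), we choose the origin and $d>0$ so that $\overline{B_{8d}}\subset\dom\setminus\overline{\dom_0}$, and we fix $\phi\in C^\infty_c(\dom)$ with $\phi=1$ on $B_{8d}$. After multiplying $y$ by a nonzero constant, $\alpha=1$ in (i) and (iii), and $\alpha=-1$ in (ii).

In case (iv), we set $p=2$. After a reflection and a multiplication by a constant, $\beta=1$, the left endpoint of $\dom$ is $0$, and $(0,4d]\subset\dom\setminus\overline{\dom_0}$ for some $d>0$. We fix a smooth $\phi\in X$ with $\phi(x)=x$ on $[0,4d]$.

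Consider any controlled trajectory issued from $y_0=e^{-L}\phi$. We have to prove that $\PP(\Omega_0^c)\ge e^{-CL^3}$ for large $L$. On $\Omega_0$, we extend $y$ by zero to $[0,T+1]$.

Given a deterministic, piecewise smooth function $A$ on $[0,T+1]$, set
\[
\tW(t)=W(t)-\frac1a\int_0^t\Big(A(s)-b+\frac{a^2}2\Big)\dd s,\qquad z=e^{-a\tW}y,\qquad m=e^{(p-1)a\tW}.
\]
Let $\QQ$ be the probability, given by Girsanov's theorem, under which $\tW$ is a Brownian motion on $[0,T+1]$. By the Cauchy--Schwarz inequality, every event $E$ satisfies
\begin{equation}\label{eq:CM}
\PP(E)\ge\QQ(E)^2\exp\Big(-C-C\int_0^{T+1}A^2\dd t\Big).
\end{equation}
By It\^o's formula and the homogeneity of $f$, almost surely on $\Omega_0$,
\begin{equation}\label{eq:z}
z_t=\Delta z+A(t)z+m(t)f(z,\nabla z)\qquad\text{in }(0,T+1)\times(\dom\setminus\overline{\dom_0}).
\end{equation}
By Lemma \ref{lem:reg}, $z$ is continuous on $[0,T+1]\times\overline{B_{7d}}$ (on $[0,T+1]\times[0,4d]$ in case (iv)). It is a classical solution in the interior, away from the jumps of $A$.

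\begin{lem}\label{lem:amp}
Let $k\ge1/\rho$, $0\le A\le k^2$ and $\eta>0$ be constants, with $\eta e^{A\tau}\le M_+\le M_-$. Let $z$ be continuous on $[0,\tau]\times\overline{B_\rho}$ and of class $C^{1,2}$ for $t>0$, $|x|<\rho$. Assume that $z\ge-M_-$, that $z(0)\ge\eta$, and that $z_t-\Delta z\ge\min(Az,k^2z)$ wherever $z\le M_+$. Then, with $C_n=2n+5$,
\[
z(t,x)\ge\eta e^{At}-2M_-\exp\big(C_nk^2t-\tfrac34k\rho\big)\qquad\text{for }t\le\tau,\ |x|\le\rho/2 .
\]
\end{lem}

\begin{proof}
The function $\psi=2M_-\exp\big(\frac k\rho(|x|^2-\rho^2)+C_nk^2t\big)$ satisfies $\psi_t-\Delta\psi\ge k^2\psi$. Hence $\underline z=\eta e^{At}-\psi$ satisfies
\[
\underline z_t-\Delta\underline z\le A\eta e^{At}-k^2\psi\le\min(A\underline z,k^2\underline z).
\]
Moreover $\underline z\le M_+$ everywhere, and $\underline z\le z$ on the parabolic boundary. Therefore $e^{-2k^2t}(z-\underline z)$ cannot have a negative minimum.
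\end{proof}

In the next two subsections we use the event
\[
\cG=\Big\{\sup_{[0,T+1]}|m-1|\le\epsilon\Big\},
\]
where $\epsilon\in(0,1/2]$ does not depend on $L$. Then $\QQ(\cG)$ is a positive constant. We shall choose $A$ with $\int A^2\le CL^3$ so that $\cG\cap\Omega_0$ is negligible. By \eqref{eq:CM}, this proves the lower bound. We argue on $\cG\cap\Omega_0$ and look for a contradiction.

\subsection{Even powers and the Allen--Cahn equation}

\begin{proof}[Proof of Theorem \ref{th:lower} in cases (i) and (ii)]
\textbf{Step 1: Amplification.} Let $M_+\ge2$ be a constant, to be chosen below independently of $L$. Take $A=A_1:=KL^2$ on $[0,\tau]$, where $K$ is large and $\tau$ is defined by $e^{-L+A_1\tau/2}=M_+$. For large $L$ we have $A_1\tau\le3L$, so that $A_1^2\tau\le CL^3$.

In both cases $f(s)=|s|^p$ for $s\le0$. Hence $v=-z$ satisfies $v_t-\Delta v\le-v^p/4$ wherever $v\ge(4A_1)^{1/(p-1)}$. Lemma \ref{lem:KO} gives $z\ge-M_-$ on $[0,\tau]\times B_{4d}$, with $M_-=CA_1^{1/(p-1)}$. For large $L$, we also have $z_t-\Delta z\ge\min(A_1z/2,A_1z)$ wherever $z\le M_+$. We apply Lemma \ref{lem:amp} with the rate $A_1/2$, $k^2=A_1$ and $\rho=4d$. If $d\sqrt K>C_n$ and $L$ is large, we get
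\begin{equation}\label{eq:amplified}
z(\tau)\ge M_+-2M_-e^{3C_nL-3d\sqrt KL}\ge M_+-1\qquad\text{on }B_{2d}.
\end{equation}
From now on, we take $\tau$ as the origin of time. It remains to choose $A$ on $[0,T]$, $M_+$ and $\epsilon$, all independent of $L$, so that $z(T)\ne0$.

\textbf{Step 2: Case (i).} Take $A=0$. Let $\varphi=\xi^{2p/(p-1)}$, with $0\le\xi\in C_c^\infty(B_{2d})$ and $\int\varphi=1$. Young's inequality gives $|z\Delta\varphi|\le\frac12\varphi|z|^p+C$. Thus $\frac{\dd}{\dd t}\int\varphi z\ge-C$, and $\int\varphi z(T)>0$ as soon as $M_+>CT+1$.

\textbf{Step 3: Case (ii), pointwise bounds.} Let $\Lambda(t)=\Lambda_0e^{\vartheta t}$, where $\vartheta\geq1$ and then $\Lambda_0$ will be chosen large. Take $A=\Lambda+\vartheta/(p-1)$, $M_+=1+\Lambda_0^{1/(p-1)}$ and $\epsilon=1/\Lambda(T)$. Then $Y=\Lambda^{-1/(p-1)}z$ satisfies
\begin{equation}\label{eq:Y}
Y_t=\Delta Y+\Lambda(Y-m|Y|^{p-1}Y),\qquad Y(0)\ge1\text{ on }B_{2d}.
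\end{equation}
Until the end of the proof, the constants do not depend on $\vartheta$ or $\Lambda_0$. By Lemma \ref{lem:KO} applied to $\pm Y$, we have on $B_d$ that $Y\ge-C$ for $t\ge0$, and $Y\le C$ for $t\ge1/\Lambda_0$.

Let $t_0=\Lambda_0^{-3/4}$, so that $\Lambda\le2\Lambda_0$ on $[0,t_0]$ if $\Lambda_0$ is large. We apply Lemma \ref{lem:amp} with the rate $0$, $k^2=2\Lambda_0$, $\rho=d$, and with both $\eta$ and the upper threshold equal to $2^{-1/(p-1)}$. Since $k^2t_0\ll kd$, we get $Y\ge c$ on $[0,t_0]\times B_{d/2}$.

\textbf{Step 4: Case (ii), a monotonicity formula.} Let $\varphi\in C^\infty_c(B_d)$ be fixed. Multiply \eqref{eq:Y} by $\varphi Y/\Lambda$ and integrate. Since $\int_0^T\vartheta/\Lambda\le1/\Lambda_0$, we find
\begin{equation}\label{eq:virial}
\int_{t_1}^{t_2}\!\!\int\varphi\Big(\frac{|\nabla Y|^2}\Lambda-Y^2+|Y|^{p+1}\Big)=O(1/\Lambda_0)\qquad\text{for }1/\Lambda_0\le t_1\le t_2\le T.
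\end{equation}
In particular $\int_{1/\Lambda_0}^T\int_{B_{d/2}}|\nabla Y|^2/\Lambda\le C$. Now take $\varphi=\xi^4$ with $0\neq\xi\in C_c^\infty(B_{d/2})$, and set
\[
\mathsf e(t)=\int\varphi\Big(\frac{|\nabla Y|^2}{2\Lambda}-\frac{Y^2}2+\frac{|Y|^{p+1}}{p+1}\Big).
\]
By \eqref{eq:virial}, the mean value of $\mathsf e$ on $[t_0/2,t_0]$ is that of $-\frac{p-1}{2(p+1)}\int\varphi|Y|^{p+1}$, up to $O(\Lambda_0^{-1/4})$. By Step 3, $\mathsf e(t_1)\le-c_0$ for some $t_1\in[t_0/2,t_0]$ and some constant $c_0>0$. Next, for $t\ge t_1$,
\begin{align*}
\mathsf e'&=-\frac\vartheta2\int\varphi\frac{|\nabla Y|^2}\Lambda-\frac1\Lambda\int Y_t\Big(\varphi Y_t+\nabla\varphi\cdot\nabla Y+\varphi\Lambda(m-1)|Y|^{p-1}Y\Big)\\
&\le\frac12\int\big(16\xi^2|\nabla\xi|^2-\vartheta\xi^4\big)\frac{|\nabla Y|^2}\Lambda+C\Lambda\epsilon^2\le\frac C\vartheta\int_{B_{d/2}}\frac{|\nabla Y|^2}\Lambda+\frac C{\Lambda_0}.
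\end{align*}
Hence $\mathsf e(T)\le-c_0+C/\vartheta+C/\Lambda_0$. This is negative if $\vartheta$, and then $\Lambda_0$, are large. So $z(T)\ne0$.
\end{proof}

\subsection{The Burgers equation}

\begin{proof}[Proof of Theorem \ref{th:lower} in case (iv)]
Here $z_t=z_{xx}+Az+mzz_x$ and $z(t,0)=0$. Let $C_1=4+32d^2$. If $A\ge1$ is constant and $\ell\le4d$, then $-C_1A/(\ell-x)$ is a subsolution on $[0,\ell)$, because $mC_1-(\ell-x)^2\ge2$. So, if $z\ge0$ on $[0,\ell]$ at some time, then
\begin{equation}\label{eq:KOB}
z\ge-C_1A/(\ell-x)\qquad\text{on }[0,\ell)
\end{equation}
for as long as $A$ keeps the same value.

\textbf{Step 1: Amplification.} Let $M_+\ge2$ be a constant. Take $A=k^2=KL^2$ on $[0,\tau]$, where $e^{-L+k^2\tau}=M_+$. By \eqref{eq:KOB}, $z\ge-M_-$ on $[0,\tau]\times[0,3d]$, with $M_-=C_1k^2/d$. Set
\[
\underline z=\theta x-\psi,\qquad\theta=e^{-L+k^2t},\qquad\psi=(M_-+3dM_+)e^{3k^2t}\frac{\sinh kx}{\sinh3kd}.
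\]
Then $\underline z_t-\underline z_{xx}-k^2\underline z=-k^2\psi$. Since $0\le x\psi_x\le(1+kx)\psi$, we have for large $L$
\[
m\underline z\,\underline z_x\ge-2\theta(\psi+x\psi_x)\ge-2M_+(2+3kd)\psi\ge-k^2\psi .
\]
So $\underline z$ is a subsolution. It lies below $z$ on the parabolic boundary of $[0,\tau]\times[0,3d]$, hence everywhere. If $d\sqrt K>3$ and $L$ is large, then $\psi(\tau,x)\le x$ on $[0,2d]$. Thus $z(\tau,x)\ge(M_+-1)x$ on $[0,2d]$.

\textbf{Step 2: A slowly moving barrier.} We take $\tau$ as the origin of time and let $A=\Lambda\ge1$ be constant. Then $Y=z/\Lambda$ solves $Y_t=Y_{xx}+\Lambda Y(1+mY_x)$. By \eqref{eq:KOB} with $\ell=2d$, we have $Y\ge-C_1/d$ on $[0,T]\times[0,d]$. Choose $H\in C^2([0,2d])$ such that:
\begin{itemize}
\item $H=0$ on $[0,d/3]$, and $H(s)=(s-d/3)^3$ in a right neighborhood of $d/3$;
\item $H>0$ and $H'>-1$ on $(d/3,d/2)$;
\item $H(s)=-(s-d/2)-C_2(s-d/2)^4$ near $d/2$ and on $[d/2,2d]$, with $C_2$ so large that $H\le-C_1/d$ on $[d,2d]$.
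\end{itemize}
Let $v=d/(4T)$. The function $H(x+vt)$ is a subsolution provided that
\begin{equation}\label{eq:H}
H''-vH'+\Lambda H(1+mH')\ge0 .
\end{equation}
This is clear on $[0,d/3+s_1]$ for a small $s_1>0$. On $[d/3+s_1,2d]$, the product $H(1+H')$ is positive except at $d/2$, where it vanishes and where $H''-vH'=v>0$. Hence, for $m=1$ and $\Lambda$ large, the left-hand side of \eqref{eq:H} has a positive lower bound on that interval. We fix $\Lambda$, and then $\epsilon$ so small that \eqref{eq:H} holds for $|m-1|\le\epsilon$.

Finally, we choose $M_+$ so that $(M_+-1)x\ge\Lambda H(x)$. Then $H(x+vt)\le Y$ on the parabolic boundary of $[0,T]\times[0,d]$, hence everywhere. So $Y(T,x)\ge H(x+d/4)>0$ for $d/12<x<d/4$.
\end{proof}

\subsection{The case of a nonlinear noise}

\begin{proof}[Proof of Theorem \ref{th:noise}]
The upper bound is in Theorem \ref{th:upper}. We may assume $\gamma=1$. Take $d$ and $\phi$ as for cases (i)--(iii), $y_0=\delta\phi$, $Y=y/\delta$ and $\epsilon=\delta^{r-1}$. Let $\QQ$ be the probability under which $\tW=W-\Lambda t/\epsilon$ is a Brownian motion on $[0,T]$, where $\Lambda$ is a large constant. In $B_{8d}$ and up to the time $\zeta$,
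\[
\dd Y=(\Delta Y+bY+\Lambda|Y|^r)\dd t+\epsilon|Y|^r\dd\tW .
\]
Let $\Psi\in C^2(\R)$ be concave and nondecreasing, with $\Psi(s)=s$ for $s\le1$ and $\Psi$ constant on $[2,\infty)$. Let $\varphi=c(d^2-|x|^2)_+^{2r/(r-1)}$, normalized by $\int\varphi=1$. For some $\lambda>0$ we have $0\le\Delta\varphi+\lambda\varphi\le C\varphi^{1/r}$.

Put $\mathcal M=\int\varphi\Psi(Y)\le2$. By It\^o's formula \cite{Par79}, the drift of $e^{\lambda t}\mathcal M$ is $e^{\lambda t}$ times
\[
\int\Psi(Y)(\Delta\varphi+\lambda\varphi)-\int\varphi\Psi''(Y)|\nabla Y|^2+\int\varphi\Psi'(Y)(bY+\Lambda|Y|^r)+\frac{\epsilon^2}2\int\varphi\Psi''(Y)|Y|^{2r}.
\]
The second term is nonnegative and the last one is $O(\epsilon^2)$. The first integrand is negative only where $Y<0$, and there $\Psi(Y)=Y$ and $\Psi'(Y)=1$. By Young's inequality, the sum of the first and third terms is at least $-C\Lambda^{-1/(r-1)}$.

Since $\mathcal M$ is bounded from above, localization and Fatou's lemma give
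\[
\mathbb E_\QQ\big[e^{\lambda\zeta}\mathcal M(\zeta)\big]\ge1-C\big(\Lambda^{-1/(r-1)}+\epsilon^2\big)\ge\tfrac12
\]
for $\Lambda$ large and $\delta$ small. As $\mathcal M(\zeta)=0$ on $\Omega_0$, we get $\QQ(\Omega_0^c)\ge e^{-\lambda T}/4$. We conclude with the inequality $\PP(E)\ge\QQ(E)^2e^{-\Lambda^2T/\epsilon^2}$.
\end{proof}

\section{The lower bound for the focusing equation}\label{sec:focusing}

We turn to case (iii), with the notation of Section \ref{sec:setup} and $f(s)=|s|^{p-1}s$. The restrictions on $n$ and $p$ enter through the inequalities
\[
\sigma:=p+1-\frac n2(p-1)>0,\qquad\nu:=\frac12\Big(1-\frac{n(p-1)}{3p-1}\Big)>0 .
\]
We denote by $Q(P,\rho)$ the ball of center $P$ and radius $\rho$ for the parabolic distance $\max(|x-x'|,|t-t'|^{1/2})$, and we write $Q_\rho=Q(0,\rho)$.

\subsection{Instability of almost steady states}

The next lemma is deterministic. It says that two solutions issued from the same nontrivial state cannot both remain almost steady, unless their coefficients are exponentially close.

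\begin{lem}\label{lem:instab}
There is $N=N(n,p)\ge2$ such that the following holds for all large $R$. Let $m_0\in[1/2,2]$. For $i=1,2$, let $u_i$ solve $\partial_tu_i=\Delta u_i+\bar A(t)u_i+m_i(t)f(u_i)$ in $Q_{2R^2}$, with
\[
|u_i|\le2,\qquad|\bar A|+|m_i-m_0|\le R^{-N},\qquad\iint_{Q_{2R^2}}|\partial_tu_i|^2\le R^{-N}.
\]
Assume that $u_1(0,\cdot)=u_2(0,\cdot)=U$ with $|U(0)|\ge1/2$. Assume also that $\psi=m_2-m_1$ has a constant sign and vanishes outside $[0,R^{-N}]$. Then $|\int\psi|\le\exp(-R^\nu)$.
\end{lem}

\begin{proof}
Let $\bar\psi=\int\psi$ and $\tau_0=R^{-N}$, and suppose that $|\bar\psi|>\exp(-R^\nu)$. We write $o$ for any quantity bounded by $R^{-N'}$, where $N'$ can be made as large as we wish by increasing $N$.

By Lemma \ref{lem:reg}, $u_i$ and $\nabla u_i$ are bounded and uniformly H\"older continuous on $[0,R]\times B_{R^2+3}$. Moreover $\|u_i(t)-U\|_{L^2}^2\le tR^{-N}$. By interpolation,
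\begin{equation}\label{eq:steady}
|u_i-U|+|\nabla u_i-\nabla U|=o\qquad\text{on }[0,R]\times B_{R^2+3}.
\end{equation}
On this set, the difference $w=u_2-u_1$ therefore satisfies
\[
w_t=\Delta w+Vw+\psi f(u_2),\qquad w(0)=0,\qquad V=pm_0|U|^{p-1}+o .
\]

\textbf{Step 1: The initial perturbation.} We claim that
\begin{equation}\label{eq:kick}
w(\tau_0)=\bar\psi\,(f(U)+o)\qquad\text{in }C^1(\overline{B_{R^2}}).
\end{equation}
Let $\xi$ be a cutoff function equal to $1$ on $B_{R^2+2}$ and supported in $B_{R^2+3}$. Let $w_1$ solve $\partial_tw_1=\Delta w_1+\xi Vw_1+\psi\xi f(u_2)$ in $(0,\tau_0)\times\R^n$, with $w_1(0)=0$. Since $\int|\psi|=|\bar\psi|$, we have $|w_1|\le C|\bar\psi|$. In Duhamel's formula, the term $\xi Vw_1$ thus contributes $O(\sqrt{\tau_0}\,|\bar\psi|)$ in $C^1$. The source term contributes $\bar\psi(\xi f(U)+o)$, because $\xi f(u_2)$ and its gradient are uniformly H\"older continuous.

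The function $w-w_1$ is bounded, vanishes at $t=0$, and solves the homogeneous equation in $B_{R^2+2}$. Compare it, on unit balls, with the exponential barrier in the proof of Lemma \ref{lem:amp}, taking $k=c/\tau_0$. Together with Lemma \ref{lem:reg}, this shows that it is $O(e^{-c/\tau_0})$ in $C^1(\overline{B_{R^2}})$ at time $\tau_0$. This proves \eqref{eq:kick}.

\textbf{Step 2: The direction $f(U)$ is unstable.} Let $\varrho$ be the product of $\exp(-\sqrt{1+|x|^2}/R)$ and a cutoff function equal to $1$ on $B_{R^2-1}$ and supported in $B_{R^2}$. Then
\begin{equation}\label{eq:weight}
|\nabla\varrho|+|\Delta\varrho|\le CR^{-1}\varrho+Ce^{-R},\qquad\int\varrho^2\le CR^n .
\end{equation}
Let $\cL=\Delta+pm_0|U|^{p-1}$ with Dirichlet conditions on $B_{R^2}$. In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(B_{R^2})$. Set
\[
I_1=\int\varrho^2|U|^{3p-1},\qquad I_2=\int\varrho^2|U|^{2p},\qquad I_3=\int\varrho^2|U|^{2p-2}|\nabla U|^2 .
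\]
Since $|U(0)|\ge1/2$ and $|U|+|\nabla U|\le C$, we have $c\le I_1\le CI_2$. Multiply the equation of $u_1$ by $\varrho^2|U|^{2p-2}U$ and integrate over $(0,1)\times B_{R^2}$. By \eqref{eq:steady} and \eqref{eq:weight},
\[
(2p-1)I_3=m_0I_1+O\big(R^{-1}\sqrt{I_2I_3}\big)+o .
\]
Hence $I_3\le CI_2$ and $(2p-1)I_3=m_0I_1+O(I_2/R)$. It follows that
\[
\langle\cL(\varrho f(U)),\varrho f(U)\rangle=pm_0I_1-p^2I_3+O(I_2/R)=\frac{p(p-1)}{2p-1}\,m_0I_1+O(I_2/R).
\]
H\"older's inequality gives $I_2\le I_1^{2p/(3p-1)}(CR^n)^{(p-1)/(3p-1)}$, so that $I_1\ge cR^{2\nu-1}I_2$.

Let $v=\varrho w$ and $\cN=\langle\cL v,v\rangle/\|v\|^2$. Since $\|\varrho f(U)\|^2=I_2\ge c$, we deduce from \eqref{eq:kick} that
\begin{equation}\label{eq:start}
\cN(\tau_0)\ge cR^{2\nu-1},\qquad\|v(\tau_0)\|\ge c\exp(-R^\nu).
\end{equation}

\textbf{Step 3: Logarithmic convexity.} On $[\tau_0,R]$ we have $v_t=\cL v+\mathsf g$, where
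\[
\mathsf g=(V-pm_0|U|^{p-1})v-2\nabla\varrho\cdot\nabla w-w\Delta\varrho,\qquad\|\mathsf g\|\le CR^{-1}\|v\|_{H^1}+e^{-R/2},
\]
by \eqref{eq:weight}. As long as $\cN\ge0$ and $\|v\|\ge Re^{-R/2}$, we have $\|\nabla v\|\le C\|v\|$, hence $\|\mathsf g\|\le C\|v\|/R$. Then
\[
\cN'=\frac{2\langle(\cL-\cN)v,(\cL-\cN)v+\mathsf g\rangle}{\|v\|^2}\ge-\frac{\|\mathsf g\|^2}{2\|v\|^2}\ge-\frac C{R^2},\qquad(\log\|v\|)'\ge\cN-\frac CR .
\]
In view of \eqref{eq:start}, both conditions persist up to the time $R$, and $(\log\|v\|)'\ge cR^{2\nu-1}$. So $\|v(R)\|\ge c\exp(cR^{2\nu}-R^\nu)$. This contradicts $\|v\|\le CR^{n/2}$.
\end{proof}

\subsection{An interior bound produced by the noise}

\begin{prop}\label{prop:apriori}
Let $\kappa\in(0,1)$. There is $c>0$ such that the following holds for all large $A_*$, with $T_*=A_*^{-1/3}$. Let $L\ge0$, let $A$ be piecewise constant with $0\le A\le A_*$, and consider any controlled trajectory issued from $e^{-L}\phi$. Then there is an event $\cG$ with $\QQ(\cG^c)\le\exp(-A_*^c)$ such that, on $\cG\cap\Omega_0$,
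\[
\tfrac12\le m\le2\qquad\text{and}\qquad|z|^{p-1}\le A_*^{1+\kappa}\qquad\text{in }[0,T_*]\times B_{4d}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Rescaling.} Let $\cG_0$ be the event that $|\tW(t)-\tW(s)|\le|t-s|^{1/3}$ for all $s,t\in[0,2T_*]$. By scaling and Fernique's theorem, $\QQ(\cG_0^c)\le C\exp(-cT_*^{-1/3})$. On $\cG_0$ we have $1/2\le m\le2$ and $|m(t)-m(s)|\le C|t-s|^{1/3}$ on this interval.

For $t<0$ we set $A=0$ and $m=1$, and we let $z$ be the solution of $z'=f(z)$ with $z(0)=e^{-L}$. Then \eqref{eq:z} holds across $t=0$ in $B_{8d}$, and $0<z\le1$ for $t\le0$. Let
\[
\cR_j=(-\infty,(1+j/4)T_*]\times B_{(4+j)d},\qquad j=0,1,2,3 .
\]
On $\Omega_0$, the function $z$ is bounded in $\cR_3$.

For $\lambda>0$, put $\ell_\lambda=\lambda^{-(p-1)/2}$. The \emph{rescaling of $z$ at $(t_0,x_0)$ and at level $\lambda$} is
\[
u(t,x)=\lambda^{-1}z(t_0+\ell_\lambda^2t,x_0+\ell_\lambda x).
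\]
It solves $u_t=\Delta u+\bar Au+\bar mf(u)$, where $\bar A(t)=\ell_\lambda^2A(t_0+\ell_\lambda^2t)$ and $\bar m(t)=m(t_0+\ell_\lambda^2t)$. On corresponding sets, $\iint z_t^2=\lambda^\sigma\iint u_t^2$.

Let $\lambda_0=A_*^{(1+\kappa/2)/(p-1)}$ and $c_1=\kappa(p-1)/6$. For $\lambda\ge\lambda_0$ and $(t_0,x_0)\in\cR_2$, we have on $\cG_0$
\begin{equation}\label{eq:frozen}
|\bar A(t)|+|\bar m(t)-\bar m(0)|\le\lambda^{-c_1}\qquad\text{for }|t|\le\lambda^{2c_1}.
\end{equation}
Moreover $\lambda^{c_1}\ell_\lambda\le\ell_\lambda^{2/3}\le A_*^{-1/3}$, and this is much smaller than $d$ and $\sqrt{T_*}$. So the cylinders used below, and the chains formed with them, move by less than the distance from $\cR_j$ to the complement of $\cR_{j+1}$.

\textbf{Step 2: Almost steady states are unlikely.} Let $0<\omega<\min(c_1,\sigma)$, to be fixed in Step 4. Let $\lambda\in\{2^j\lambda_0:j\ge0\}$ and $R=R_\lambda=\lambda^{\omega/(2N)}$. For $P=(t_0,x_0)\in\cR_2$ with $t_0\ge0$, let $E_{\lambda,P}$ be the part of $\cG_0\cap\Omega_0$ on which the rescaling at $P$ and at level $\lambda$ satisfies
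\[
|u|\le2\text{ in }Q_{2R^2},\qquad|u(0,0)|\ge\tfrac12,\qquad\iint_{Q_{2R^2}}u_t^2\le R^{-N}.
\]
We claim that
\begin{equation}\label{eq:unlikely}
\QQ(E_{\lambda,P})\le\exp(-R^\nu/3).
\end{equation}

Let $H\ge0$ be the symmetric tent function supported in $[t_0,t_0+\ell_\lambda^2R^{-N}]$ with $\int|H'|^2=1$. Under $\QQ$, the variable $\theta=\int H'\dd\tW$ is a standard Gaussian, independent of $\tW-\theta H$. Let $\theta_1,\theta_2$ be two further independent standard Gaussians. The processes $\tW^i=\tW-\theta H+\theta_iH$ are Brownian motions, and they coincide on $[0,t_0]$.

The process $z$ and the event $E_{\lambda,P}$ are measurable functions of $\tW$. Let $z^i$ and $E^i$ be their values at $\tW^i$. Since $z$ is \emph{adapted}, $z^1(t_0)=z^2(t_0)$ a.s. By \eqref{eq:frozen}, Lemma \ref{lem:instab} applies on $E^1\cap E^2$. Since $a\neq0$, on this event
\[
\exp(-R^\nu)\ge\Big|\int(\bar m_2-\bar m_1)\Big|\ge c\,|\theta_2-\theta_1|\,\ell_\lambda R^{-3N/2}.
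\]
Hence $E^1\cap E^2$ has probability at most $\lambda^C\exp(-R^\nu)$. The events $E^1$ and $E^2$ are conditionally independent given $\tW-\theta H$, with the same conditional probability. By Jensen's inequality, the probability of $E^1\cap E^2$ is therefore at least $\QQ(E_{\lambda,P})^2$. This proves \eqref{eq:unlikely}.

For each $\lambda$, fix a grid of at most $\lambda^C$ points of $\cR_2\cap\{t\ge0\}$, whose parabolic mesh is a small constant times $\ell_\lambda$. Let $\cG$ be $\cG_0$ minus the union of the events $E_{\lambda,P}$, over all $\lambda$ and all grid points. By \eqref{eq:unlikely}, $\QQ(\cG^c)\le\exp(-A_*^c)$. The rest of the argument is pathwise, on $\cG\cap\Omega_0$.

\textbf{Step 3: Large values force dissipation.} We claim that
\begin{equation}\label{eq:dissip}
P\in\cR_1,\quad|z(P)|\ge\mu\ge\lambda_0\qquad\Longrightarrow\qquad\iint_{Q(P,\mu^\omega\ell_\mu)}z_t^2\ge\mu^{\sigma-\omega}.
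\end{equation}
Start from $P$ and from the level $\lambda=2^j\lambda_0\in(\mu/2,\mu]$. If $|z|>2\lambda$ somewhere in the cylinder of radius $3R_\lambda^2\ell_\lambda$ around the current point, move there and double $\lambda$. As $z$ is bounded, this process stops. It gives a level $\lambda>\mu/2$ and a point $P'$ such that $|z(P')|\ge\lambda$ and $|z|\le2\lambda$ in $Q(P',3R_\lambda^2\ell_\lambda)$. The sum of all the radii is at most $C\mu^{\omega/N}\ell_\mu\le\mu^\omega\ell_\mu$.

By the Lipschitz estimate of Lemma \ref{lem:reg}, some grid point $P''$ next to $P'$ satisfies $|z(P'')|\ge\lambda/2$. Since $E_{\lambda,P''}$ does not occur, the integral of $z_t^2$ over $Q(P'',2R_\lambda^2\ell_\lambda)$ exceeds $\lambda^\sigma R_\lambda^{-N}=\lambda^{\sigma-\omega/2}\ge\mu^{\sigma-\omega}$. This proves \eqref{eq:dissip}.

\textbf{Step 4: The energy inequality.} Suppose that $|z|^{p-1}>A_*^{1+\kappa}$ at some point of $\cR_0$. Let $c_2=c_2(p,\kappa)\in(0,c_1)$ be small. We repeat the doubling argument with the radii $\lambda^{c_2}\ell_\lambda$. This gives a level $\lambda\ge A_*^{(1+\kappa)/(p-1)}$ and a rescaling $u$ such that, with $S=\lambda^{c_2}$,
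\[
|u(0,0)|\ge1,\qquad|u|\le2\text{ in }Q_S,
\]
and $Q_S$ corresponds to a subset of $\cR_1$. Put $\varsigma=2(p+1)/(p-1)$, and note that $\varsigma>n$ because $\sigma>0$. By \eqref{eq:frozen}, we can fix $c_2$ so that
\[
u_t=\Delta u+m_0f(u)+O(S^{-\varsigma})\ \text{ in }Q_S,\qquad\lambda S^{-2/(p-1)}\ge\lambda_0,
\]
where $m_0=\bar m(0)$.

Let $D(\rho)=\iint_{Q_\rho}u_t^2$ and $1\le\rho\le S/2$. Testing the equation with $\xi^2u_t$, and then with $\xi^2u$, for standard parabolic cutoff functions $\xi$, we get
\begin{gather*}
D(\rho)\le C\rho^{-2}\iint_{Q_{3\rho/2}}\big(|\nabla u|^2+|u|^{p+1}\big)+C\rho^{n-\varsigma},\\
\iint_{Q_{3\rho/2}}|\nabla u|^2\le C\iint_{Q_{2\rho}}\big(|u|^{p+1}+\rho^{-2}u^2+\rho^{-\varsigma}\big).
\end{gather*}
Since $\rho^{-2}u^2\le|u|^{p+1}+\rho^{-\varsigma}$, it follows that
\begin{equation}\label{eq:energy}
D(\rho)\le C\rho^{-2}\iint_{Q_{2\rho}}|u|^{p+1}+C\rho^{n-\varsigma}.
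\end{equation}
In particular $D(S/2)\le CS^{n+2}$.

Fix $\epsilon\in(0,1)$ with $n-(1-\epsilon/2)\varsigma\le-\epsilon$, and an integer $J>2(n+3)/\epsilon$. Then fix $\omega$ so small that $\Theta:=(2\lambda)^\omega$ satisfies $\Theta^{n+3}\le S^{\epsilon/4}$. In the rescaled variables, \eqref{eq:dissip} implies
\begin{equation}\label{eq:dissip2}
P\in Q_S,\quad|u(P)|\ge\mu\ge S^{-2/(p-1)}\qquad\Longrightarrow\qquad\iint_{Q(P,\Theta\ell_\mu)}u_t^2\ge\mu^\sigma/\Theta .
\end{equation}
Let $3^{-J}S/2\le\rho\le S/6$, and define $\mu_0$ by $\mu_0^{p-1}=\rho^{\epsilon-2}$. Then $\Theta\ell_{\mu_0}\le\rho$. For $\mu\ge\mu_0$, integrate \eqref{eq:dissip2} with respect to $P$ and use Fubini's theorem. This gives
\[
\big|\{|u|\ge\mu\}\cap Q_{2\rho}\big|\le C\Theta\mu^{-\sigma}(\Theta\ell_\mu)^{n+2}D(3\rho)=C\Theta^{n+3}\mu^{-2p}D(3\rho).
\]
Therefore
\[
\iint_{Q_{2\rho}}|u|^{p+1}\le C\mu_0^{p+1}\rho^{n+2}+C\Theta^{n+3}\mu_0^{1-p}D(3\rho).
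\]
Inserting this in \eqref{eq:energy}, we obtain
\[
D(\rho)\le CS^{-\epsilon}+S^{-\epsilon/2}D(3\rho).
\]
After $J$ iterations, $D(3^{-J}S/2)\le CS^{-\epsilon}$. On the other hand, \eqref{eq:dissip2} with $P=0$ and $\mu=1$ gives $D(\Theta)\ge1/\Theta\ge S^{-\epsilon/4}$. Since $\Theta\le3^{-J}S/2$, this is absurd for large $A_*$.
\end{proof}

\subsection{Conclusion}

A single drift would lose a small power of $L$, because of the exponent $1+\kappa$ in Proposition \ref{prop:apriori}. We therefore amplify in two stages.

\begin{proof}[Proof of Theorem \ref{th:lower} in case (iii)]
Let $\kappa=\frac{p-1}{50(p+1)}$ and $\rho=L^{-9/8}$.

\textbf{Step 1: Creating a bump.} Take $A=A_1:=KL^2$ on $[0,\tau]$, with $\tau=2L/A_1$, and $A=0$ afterwards. Call $\QQ_1$ the associated probability. If $\QQ_1(\Omega_0^c)\ge1/2$, we conclude by \eqref{eq:CM}. Otherwise $\QQ_1(\cG\cap\Omega_0)\ge1/4$, where $\cG$ is given by Proposition \ref{prop:apriori} with $A_*=A_1$.

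On this event, $|z|^{p-1}\ge A_1$ at some point of $[0,\tau]\times\overline{B_{2d}}$. Indeed, if this were false, Lemma \ref{lem:amp} would apply on $B_{2d}$ with $k^2=3A_1$, $\eta=e^{-L}$ and $M_\pm=e^L$. For $K$ large it would give $z(\tau,0)\ge e^L/2$, a contradiction.

Let $\lambda=A_1^{(1+\kappa)/(p-1)}$. By Proposition \ref{prop:apriori} and Lemma \ref{lem:reg}, the Lipschitz constant of $z$ on $[0,2\tau]\times B_{3d}$, for the parabolic distance, is at most $C\lambda/\ell_\lambda$. So $|z|\ge1$, with a constant sign, within the distance
\[
c\,\ell_\lambda A_1^{1/(p-1)}/\lambda\ge cL^{-1-1/50}\gg\rho
\]
of the above point. Consider a grid of $L^C$ points in $[0,\tau]\times B_{3d}$, with parabolic mesh $\rho$. By the pigeonhole principle, there are a deterministic grid point $(t_1,x_1)$ and a sign such that the event
\[
E=\{\zeta\ge t_1,\ \pm z(t_1)\ge1\text{ a.e. on }B(x_1,\rho)\}\in\fil_{t_1}
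\]
satisfies $\QQ_1(E)\ge L^{-C}$.

\textbf{Step 2: Amplifying the bump.} Let $A_2=L^{5/2}$ and $\tau_2=A_2^{\kappa-1}$. Now take $A=A_1$ on $[0,t_1]$, $A=A_2$ on $(t_1,t_1+\tau_2]$, and $A=0$ afterwards. Call $\QQ_2$ the associated probability. Nothing has changed before $t_1$, so $\QQ_2(E)\ge L^{-C}$. Moreover
\[
\int A^2\le A_1^2\tau+A_2^{1+\kappa}\le CL^3 .
\]
Let $\cG$ be given by Proposition \ref{prop:apriori} with $A_*=A_2$, and note that $t_1+\tau_2\le T_*=L^{-5/6}$.

On $E\cap\cG\cap\Omega_0$, we apply Lemma \ref{lem:amp} to $\pm z$ on $[t_1,t_1+\tau_2]\times B(x_1,\rho)$, with $k^2=3A_2^{1+\kappa}$, $\eta=1$ and $M_\pm=\exp(A_2^\kappa)$. Since $k^2\tau_2=3L^{5\kappa}\le3L^{1/10}$ and $k\rho\ge L^{1/8}$, we get
\[
|z(t_1+\tau_2,x_1)|\ge\tfrac12\exp(A_2^\kappa).
\]
This contradicts the bound $|z|^{p-1}\le A_2^{1+\kappa}$. Hence $E\cap\cG\cap\Omega_0$ is negligible, and
\[
\QQ_2(\Omega_0^c)\ge L^{-C}-\exp(-A_2^c)\ge\tfrac12L^{-C}.
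\]
By \eqref{eq:CM}, $\PP(\Omega_0^c)\ge e^{-CL^3}$.
\end{proof}

\section{Remarks on the remaining cases}\label{sec:remarks}

In cases (i), (ii) and (iv), the argument is pathwise. The lower bound thus applies even to controls that know the whole Brownian path in advance. In case (iii), adaptedness is used in Step 2 of the proof of Proposition \ref{prop:apriori}.

We have not proved a lower bound in the following situations.
\begin{itemize}
\item In setting (H) with $n=1$: when several of $\alpha,\beta,\gamma$ are nonzero, for convection terms other than that of Burgers, and for nonlinear noises other than that of Theorem \ref{th:noise}.
\item For the focusing equation with $n\ge4$, or with $n=3$ and $p\ge5$.
\item For the Navier--Stokes equations.
\end{itemize}
In all these situations the upper bounds hold, in setting (C) for the second one. We also do not know whether $\log\pi_T(\delta)/|\log\delta|^3$ has a limit in Theorem \ref{th:lower}.

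\appendix

\section{Regularity results}

The first lemma collects classical facts, for which we refer to \cite[Chapters III and IV]{LSU68}.

\begin{lem}\label{lem:reg}
\begin{itemize}
\item[a)] Let $z$ be a weak solution of $z_t-\Delta z=Vz$ in the energy class, with $V\in L^\infty_tL^j_x$ for some $j>\max(1,n/2)$. Then $z$ is locally bounded, and this holds up to $t=0$ where $z(0)$ is bounded.
\item[b)] If $|u|+|u_t-\Delta u|\le M$ in $Q_2$, then $u_t$ and $D^2u$ belong to $L^j(Q_1)$ for every $j<\infty$. In $Q_1$ and for the parabolic distance, $u$ is Lipschitz and $\nabla u$ is $\frac12$-H\"older, with norms at most $CM$. If moreover $u_t-\Delta u$ is H\"older continuous, then $u$ is of class $C^{1,2}$.
\end{itemize}
\end{lem}

In setting (H), part a) applies to \eqref{eq:z} in cases (i)--(iii), because $z\in C([0,T];H^1_0(\dom))$ and $6/(p-1)>3/2$ when $n=3$. In setting (C), and when $n=1$, the solution is continuous by definition. In case (iv), interior regularity follows from the same linear theory, with the bounded drift coefficient $mz$.

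The second lemma is the Keller--Osserman bound.

\begin{lem}\label{lem:KO}
Let $c_*>0$ and $M_0\ge0$. Let $v$ be continuous on $[0,\tau]\times\overline{B_\rho}$ and satisfy $v_t-\Delta v\le-c_*v^p$ at the interior points where $v>M_0$. Then
\[
v(t,x)\le M_0+c_*^{-1/(p-1)}\Big(C(\rho^2-|x|^2)^{-2/(p-1)}+((p-1)t)^{-1/(p-1)}\Big),
\]
with $C=C(n,p,\rho)$. The last term can be omitted if $v(0)\le M_0$.
\end{lem}

\begin{proof}
For $C$ large, each of the three summands is a nonnegative supersolution of $v_t-\Delta v+c_*v^p=0$, and so is their sum $\bar v$. The function $v-\bar v$ is nonpositive near the parabolic boundary, and it cannot have a positive interior maximum.
\end{proof}

\end{document}
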